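\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Homeo}{\mathrm{Homeo}^+(\R)}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}(2,\R)}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Non left-orderability of higher rank lattices]{A short proof that higher rank lattices are not left-orderable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deroin and Hurtado that irreducible lattices in semi-simple Lie groups with finite center and real rank at least two are not left-orderable, and of their classification of actions on the line when the center is infinite.
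\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A \emph{left-order} on a group is a total order preserved by left multiplications. A countable group admits one exactly when it embeds in the group $\Homeo$ of increasing homeomorphisms of the line \cite[Theorem 6.8]{Ghys01}. Free groups and orientable surface groups do, hence so do the torsion free lattices of $\PSL$.

Witte Morris and Ghys conjectured that this never happens in higher rank when the center is finite. This is a one-dimensional, purely topological case of Zimmer's program. Witte Morris \cite{Witte94} proved it for arithmetic groups of $\Q$-rank at least two, and Lifschitz and Witte Morris \cite{LW} for non-uniform lattices in groups with several non-compact factors. Work of Ghys \cite{Ghys99} (see also Burger and Monod \cite{BM}) reduces the study of actions on the circle to that of actions on the line. The full conjecture was proved by Deroin and Hurtado \cite{DH}. Witte Morris \cite{Witte24} has explained the main ideas of their long argument on its $p$-adic analogue, where several difficulties disappear. We know of no other proof.

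In this note we prove their theorems again. We keep their geometric setting, but replace their contraction estimates and their treatment of products by short arguments. No result of \cite{DH} is assumed.

\subsection{Statement of results}
All actions on the line or on the circle preserve orientation. An action on $\R$ is \emph{semi-conjugate} to another if a continuous, proper, non-decreasing map intertwines the first with the second. A lattice $\Gamma$ in a connected semi-simple Lie group $G$ without compact factors is \emph{irreducible} if $\Gamma H$ is dense for every non-trivial connected normal subgroup $H$. If $G$ has compact factors, we only require this after dividing them out. The \emph{standard action} of the universal cover $\SLt$ is its action on the universal cover of $\R\mathbb P^1$.

\begin{theorem}[Deroin--Hurtado]\label{t:main}
Let $G$ be a connected semi-simple Lie group of real rank at least two and $\Gamma\subset G$ an irreducible lattice. Every action of $\Gamma$ on $\R$ without global fixed point is semi-conjugate to the action obtained from the standard one through some surjective morphism $G\to\SLt$. The group $\Gamma$ is left-orderable if and only if it is torsion free and such a morphism exists.
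\end{theorem}

\begin{theorem}[Deroin--Hurtado]\label{t:finite}
If moreover $G$ has finite center, every action of $\Gamma$ on $\R$ is trivial. In particular $\Gamma$ is not left-orderable.
\end{theorem}

\begin{remark}
Suppose that $G$ has finite center and that $\Gamma$ acts on the circle preserving a probability measure. The rotation number is then a morphism, with finite image by Theorem \ref{t:margulis} below. Its kernel fixes a point, so acts trivially by Theorem \ref{t:finite}. Combined with \cite{Ghys99}, this gives the description of circle actions in \cite[Theorem 1.5]{DH}.
\end{remark}

\subsection{Outline of the proof}
The problem reduces to the case where $G$ has trivial center. We assume that $\Gamma$ acts on $\R$ without global fixed point, and seek a contradiction.

\subsubsection{The suspension space}
We construct a $G$-space $X$ filled by lines, with a stationary probability measure $\nu$. The lines are parametrized so that the length of the image of an interval by $h\in G$ is a harmonic function of $h$. This construction is that of \cite{DH}, which builds on \cite{Deroin, DKNP} and on the strategy of \cite{BRHW, BFH}. To pass from $\Gamma$ to $G$, we sum a geometric series of operators instead of discretizing Brownian motion, and we need no Martin boundary theory.

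\subsubsection{Outline in the simple case}
The measure $\nu$ is an average of translates of a measure $\lambda$ invariant by a minimal parabolic subgroup. A key idea of \cite{DH} is that $\lambda$ gains invariance whenever an element in a wall of the Weyl chamber contracts the lines. To find enough such elements, Deroin and Hurtado attach a Lyapunov functional to each chamber and compute it in one direction by proving a tracking theorem for the random walk. They then move from chamber to chamber, with a separate analysis when the functional is proportional to a root.

We use instead the Howe--Moore theorem. The derivative along the lines is the Radon--Nikodym derivative of $\nu$, so the integral of its square root is a matrix coefficient of a unitary representation. It therefore tends to zero in \emph{every} direction. We deduce that all non-trivial elements of the closed chamber contract the lines, and a single chamber suffices. (Matrix coefficients are used in a similar way to bound Furstenberg entropy, see \cite{Nevo}.)

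\subsubsection{Outline in the semi-simple case}
When $G=G_1\times G_2$, the proof in \cite{DH} needs all of the above, followed by the classification of rank one groups, the local spectral gap theorem of \cite{BISG}, and a transport of measures along the lines. We use none of this, and no contraction at all.

The harmonic parametrization $F(g,t)$ of a line has square integrable increments in $g$, and square integrable harmonic functions on $X$ are invariant. It follows that $F$ splits as $F_1(g_1,t)+F_2(g_2,t)$, in analogy with Shalom's splitting of cocycles on products \cite{Shalom}. Both summands can be chosen $\Gamma$-equivariant and monotone in $t$. Approximating the elements of a maximal compact subgroup of $G_i$ by elements of $\Gamma$ then shows that $F_i$ does not depend on $g_i$, which is the contradiction.

\subsubsection{Organization of the article}
Section \ref{s:reduction} contains the reduction to trivial center. Section \ref{s:lie} states the classical results that we need about $G$ and carries out the discretization, and Section \ref{s:space} constructs $X$. Sections \ref{s:contraction} and \ref{s:invariance} treat simple groups. Section \ref{s:product}, which is independent of these two, treats products.

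\section{Reduction to the case of trivial center}\label{s:reduction}

In this section $G$ and $\Gamma$ are as in Theorem \ref{t:main}. Finite subgroups of $\Homeo$ and compact subgroups of $\SLt$ are trivial, so we may divide $G$ by its compact factors. From now on it has none. We quote two theorems. The first one holds whatever the center of $G$.

\begin{theorem}[Margulis {\cite[IX.6.19--6.20]{Margulis}}]\label{t:margulis}
The group $\Gamma$ is finitely generated and has no non-trivial morphism to $\R$.
\end{theorem}

\begin{theorem}[Ghys {\cite[Th\'eor\`eme 3.1]{Ghys99}}]\label{t:ghys}
Suppose that $G$ has trivial center and that $\Gamma$ acts minimally on the circle, without invariant probability measure. Then there are a surjective morphism $p:G\to\PSL$ and a continuous, locally non-decreasing surjection $f:\mathbb S^1\to\R\mathbb P^1$ such that $f\circ\gamma=p(\gamma)\circ f$ for all $\gamma\in\Gamma$.
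\end{theorem}

The following consequences of Theorem \ref{t:margulis} are well known.

\begin{lemma}\label{l:line}
Let $\Gamma$ act on $\R$ without global fixed point.
\begin{enumerate}
\item No non-zero Radon measure is invariant.
\item Some non-empty closed invariant set $\Lambda$ is contained in all the others. Collapsing its gaps semi-conjugates the action to a minimal one, called its \emph{minimal model}.
\item Suppose that the action is minimal and commutes with a non-trivial subgroup $H\subset\Homeo$. Then $\R/H$ is a circle, on which $\Gamma$ acts minimally and without invariant probability measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\sigma$ is an invariant Radon measure, the signed mass $\sigma([t,\gamma t))$ does not depend on $t$ and defines a morphism $\Gamma\to\R$. So it vanishes. Orbits are unbounded in both directions, hence $\sigma=0$.

(2) By (1) no orbit is closed and discrete, and \cite[Proposition 6.1]{DKNP} applies.

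(3) The fixed set of an element of $H$ is closed and $\Gamma$-invariant, so $H$ acts freely. By H\"older's theorem \cite[Theorem 6.10]{Ghys01}, it is either cyclic or semi-conjugate to a dense group of translations. In the second case it preserves a Radon measure $\sigma$, unique up to a scalar. Since $\Gamma$ commutes with $H$, the measures $\gamma_*\sigma$ and $\sigma$ give the same translation numbers to $H$, so they are equal, contradicting (1). Thus $\R/H$ is a circle. An invariant probability measure on it would lift to an invariant Radon measure on $\R$.
\end{proof}

The remaining sections are devoted to the next statement.

\begin{theorem}\label{t:core}
If $G$ has trivial center, every action of $\Gamma$ on $\R$ has a global fixed point.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:finite} from Theorem \ref{t:core}]
We follow \cite[Section 2]{DH}. Let $\Gamma_0$ be the intersection of $\Gamma$ with the center of $G$. Then $\Gamma/\Gamma_0$ is an irreducible lattice in the adjoint group of $G$ \cite[Corollary 5.17]{Rag}. A non-trivial action on $\R$ restricts to an action without global fixed point on any component of the complement of its fixed set. If the center is finite, $\Gamma_0$ acts trivially, and Theorem \ref{t:finite} follows.

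Now let the center be arbitrary, and consider an action without global fixed point. We replace it by its minimal model. By Theorem \ref{t:core}, the image $H$ of $\Gamma_0$ in $\Homeo$ is non-trivial. By Lemma \ref{l:line}(3), Ghys's theorem applies to the action of $\Gamma/\Gamma_0$ on $\R/H$. It provides a surjection $p:G\to\PSL$ and a map $f$, which we lift to $\tilde f:\R\to\R$. Each $p(\gamma)$ has a unique lift $\alpha(\gamma)\in\SLt$ with $\tilde f\circ\gamma=\alpha(\gamma)\circ\tilde f$, and $\alpha$ is a morphism.

Let $\tilde\Gamma$ be the preimage of $\Gamma$ in the universal cover $\tilde G$, and lift $p$ to $\tilde p:\tilde G\to\SLt$. On $\tilde\Gamma$, the morphisms $\tilde p$ and $\alpha$ differ by a morphism to the center $\Z$ of $\SLt$, which is trivial by Theorem \ref{t:margulis}. In particular $\tilde p$ kills the kernel of $\tilde G\to G$. It thus descends to a surjection $G\to\SLt$ extending $\alpha$. This proves the first assertion of Theorem \ref{t:main}, and with it the necessity of the conditions in the second.

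Conversely, let $\Gamma$ be torsion free and $p:G\to\SLt$ be onto. The kernel of $p$ commutes with a non-trivial connected normal subgroup $G'$ of $G$. The discrete group $\Gamma\cap\ker p$ is normalized by the dense group $\Gamma G'$, so it is central. Being torsion free and abelian, it is left-orderable. So is $p(\Gamma)\subset\Homeo$, and therefore so is the extension $\Gamma$.
\end{proof}

\section{Lie groups and harmonic functions}\label{s:lie}

\subsection{Notation}
From now on $G$ has trivial center. Let $G=KAN$ be an Iwasawa decomposition, $P\supset AN$ the associated minimal parabolic subgroup, $N^-$ the unipotent subgroup opposite to $N$, and $A^+\subset A$ the \emph{closed} positive Weyl chamber. Thus $G=KP=KA^+K$. Haar measure is normalized so that $G/\Gamma$ has volume one. We fix a right-invariant Riemannian distance $d$ on $G$, and a finite symmetric generating set $S$ of $\Gamma$, with word length $|\cdot|$. The letter $C$ denotes constants that may change from line to line.

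Fix a continuous, compactly supported, symmetric, $K$-bi-invariant probability density $\theta$ on $G$, with $\theta(e)>0$. For a function $u$ on a $G$-space, put
\[ \Theta u(x)=\int_G u(hx)\,\theta(h)\,dh. \]
We call $u$ \emph{harmonic} if $\Theta u=u$. This applies to $G$, acting on itself on the left. A probability measure $\nu$ is \emph{$\theta$-stationary} if $\int h_*\nu\;\theta(h)\,dh=\nu$.

On any compact set, the convolution powers $\theta^{*n}$ are positive for large $n$. So every translate of $\theta$ is bounded by a multiple of one of them. This gives Harnack's inequality: for every non-negative harmonic function $u$ on $G$,
\begin{equation}\label{e:harnack}
u(hg)\le C(h)\,u(g),
\end{equation}
where $C(h)$ does not depend on $u$ or $g$ and is bounded on compact sets.

\subsection{Classical results}
The first two items below are immediate when $\Gamma$ is uniform.

\begin{theorem}\label{t:classical}\leavevmode
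\begin{enumerate}
\item \emph{(Lubotzky--Mozes--Raghunathan \cite{LMR})} We have $|\gamma|\le C\,d(e,\gamma)$ for all $\gamma\in\Gamma$.
\item \emph{(Spectral gap \cite{BC})} The orthogonal complement of the constants in $L^2(G/\Gamma)$ has no almost invariant vectors. Equivalently \cite[Appendix G.4]{BHV}, $\Theta$ has norm less than one on this space.
\item \emph{(Furstenberg \cite[Theorem 2.1]{Fur63})} Every $\theta$-stationary probability measure on a compact metrizable $G$-space is of the form $\int_K k_*\lambda\,dk$, where $\lambda$ is a $P$-invariant probability measure.
\item \emph{(Howe--Moore \cite{HM})} If $G$ is simple, the matrix coefficients of a unitary representation without non-zero invariant vector vanish at infinity. In particular every non-trivial $a\in A$ is ergodic on $G/\Gamma$.
\end{enumerate}
\end{theorem}

\subsection{Discretization}
The next proposition is a form of the discretization of Furstenberg, Lyons--Sullivan and Ballmann--Ledrappier \cite{Fur71, LS, BL}; see also \cite{Derimay} for general locally compact groups. We prove it by the splitting technique for Markov chains \cite{Nummelin}.

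\begin{proposition}\label{p:discretization}
There are a symmetric probability measure $\mu$ on $\Gamma$, of full support and with $\sum\mu(\gamma)|\gamma|^2<\infty$, and continuous functions $w_\gamma\ge0$ on $G$, for $\gamma\in\Gamma$, with the following properties.
\begin{enumerate}
\item $\sum_\gamma w_\gamma=1$, and $w_\gamma(kg\beta)=w_{\gamma\beta^{-1}}(g)$ for $k\in K$ and $\beta\in\Gamma$.
\item The series $\rho(g)=\sum_\gamma w_\gamma(g)\,d(g,\gamma)$ converges locally uniformly, and $\rho\in L^2(G/\Gamma)$.
\item If $f:\Gamma\to\R$ grows at most linearly and $f(\beta)=\sum_\gamma\mu(\gamma)f(\gamma\beta)$ for all $\beta$, then $\sum_\gamma f(\gamma)w_\gamma$ is harmonic on $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi\ge0$ be a non-zero continuous function on $G$, and put
\[ \varphi_\gamma(g)=\varphi(g\gamma^{-1}),\qquad \bar\varphi=\sum_\gamma\varphi_\gamma,\qquad \kappa=\int_G\varphi. \]
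We take $\varphi$ small and supported near $e$, so that the $\varphi_\gamma$ have disjoint supports and $\varphi(g)\varphi(g')\le\frac12\theta(g'g^{-1})$ for all $g,g'$. The operator
\[ Qu=\Theta u-\sum_\gamma\varphi_\gamma\int_G\varphi_\gamma u \]
commutes with right translations by $\Gamma$. Its kernel is symmetric, and lies between the kernel $\theta(g'g^{-1})$ of $\Theta$ and half of it.

On $L^2(G/\Gamma)$ we have $\langle Qu,u\rangle=\langle\Theta u,u\rangle-\langle\bar\varphi,u\rangle^2$, and $\|Q\|$ is the supremum of this quantity over non-negative unit vectors. By the spectral gap, the first term is close to $1$ only if $u$ is close to the constant $1$, and then the second term is close to $\kappa^2$. Hence $\|Q\|<1$.

Define
\[ v_\gamma=\kappa\sum_{n\ge0}Q^n\varphi_\gamma,\qquad \mu(\gamma)=\frac1\kappa\int_G\varphi\,v_\gamma=\sum_{n\ge0}\int_G\varphi_e\,Q^n\varphi_\gamma. \]
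Since $\kappa\bar\varphi=1-Q1$, the sum $\sum_\gamma v_\gamma$ telescopes to $1$ almost everywhere. So $\mu$ is a probability measure. It is symmetric because $Q$ is, and has full support because $Q\ge\frac12\Theta$. The function $Q^n\varphi_\gamma$ is supported within distance $C(n+1)$ of $\gamma$, so
\begin{equation}\label{e:moment}
\sum_\gamma v_\gamma(g)\,\bigl(1+d(g,\gamma)\bigr)^2\le C\sum_{n\ge0}(n+1)^2\,Q^n\bar\varphi(g),
\end{equation}
and the right-hand side is in $L^2(G/\Gamma)$. With Theorem \ref{t:classical}(1), this shows that $\mu$ has a finite second moment.

Set $w_\gamma=\Theta v_\gamma$. Property (1) is clear. Property (2) follows from \eqref{e:moment}, since on a compact set all the $w_\gamma$ are bounded by $\|\theta\|_\infty\int_Bv_\gamma$, for a single compact set $B$.

For (3), let $u=\sum f(\gamma)v_\gamma$, which is locally integrable by \eqref{e:moment}. We have $\int\varphi_\beta u=\kappa\sum_\gamma\mu(\gamma\beta^{-1})f(\gamma)=\kappa f(\beta)$. As $v_\gamma=\kappa\varphi_\gamma+Qv_\gamma$, we get
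\[ \Theta u=Qu+\kappa\sum_\beta f(\beta)\varphi_\beta=u \]
almost everywhere. Hence $\Theta u=\sum f(\gamma)w_\gamma$ is harmonic.
\end{proof}

\section{The almost-periodic space and its suspension}\label{s:space}

Assume from now on that $\Gamma$ acts on $\R$ without global fixed point. This section is a streamlined version of \cite[Section 5]{DH}.

\subsection{The almost-periodic space}
Let $C_0=\max_{s\in S}\sqrt2/\mu(s)$. We denote by $Z$ the set of actions $z:\Gamma\to\Homeo$ such that, for all $\gamma\in\Gamma$ and $t\in\R$,
\begin{equation}\label{e:Z}
\begin{gathered}
|z(\gamma)t-t|\le C_0|\gamma|,\\
\sum_\gamma\mu(\gamma)\,z(\gamma)t=t,\qquad \sum_\gamma\mu(\gamma)\,(z(\gamma)t-t)^2\ge1.
\end{gathered}
\end{equation}
By the second condition and monotonicity, $z(\gamma)$ is $1/\mu(\gamma)$-Lipschitz. By the third, no $z\in Z$ has a global fixed point, so Lemma \ref{l:line} applies to all of them. The theorems of Arzel\`a--Ascoli and of dominated convergence show that $Z$ is compact and metrizable for locally uniform convergence.

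\begin{lemma}
The space $Z$ is not empty.
\end{lemma}

\begin{proof}
Let $\mu_n$ be the normalized restriction of $\mu$ to the ball of radius $n\ge1$. We use \cite[Proposition 8.1]{DKNP}: given a symmetric probability measure with finite generating support, an action on $\R$ with neither global fixed point nor discrete orbit is semi-conjugate to one with zero mean displacement at every point. We get actions $z_n$ without global fixed point such that $\sum\mu_n(\gamma)z_n(\gamma)t=t$. For $|\gamma|\le n$, the map $z_n(\gamma)$ is $1/\mu(\gamma)$-Lipschitz.

We normalize $z_n$ by Kleptsyn's area argument \cite[Section 8]{DKNP}. For an increasing bi-Lipschitz homeomorphism $f$ with Lipschitz constant $L$, let $\mathcal A(f,t)=\int_{f^{-1}t}^t(f(u)-t)\,du$. Then
\[ \frac{(ft-t)^2}{2L}\le\mathcal A(f,t)\le|ft-t|\,|f^{-1}t-t|,\qquad \partial_t\mathcal A(f,t)=ft+f^{-1}t-2t. \]
As $\mu_n$ is symmetric, $\sum\mu_n(\gamma)\mathcal A(z_n(\gamma),t)$ is a positive constant. Conjugating $z_n$ by a homothety, we make it equal to $1$. The lower bound on $\mathcal A$ then gives $|z_n(s)t-t|\le C_0$ for $s\in S$. The upper bound and the Cauchy--Schwarz inequality give $\sum\mu_n(\gamma)(z_n(\gamma)t-t)^2\ge1$. A subsequence of $(z_n)$ converges, and its limit is in $Z$ by dominated convergence.
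\end{proof}

Conjugation by translations defines a flow on $Z$, written additively: $(z+u)(\gamma)t=z(\gamma)(t+u)-u$. We put $\gamma z=z+z(\gamma)0$. Then
\[ \gamma(z+u)=z+z(\gamma)u, \]
so this is an action of $\Gamma$ on $Z$, preserving each orbit of the flow. We fix an ergodic flow-invariant probability measure $m$ on $Z$. The derivative $J_\gamma(z)=z(\gamma)'(0)$ exists and is positive for $m$-almost every $z$, and
\begin{equation}\label{e:RN}
\gamma^{-1}_*m=J_\gamma\,m.
\end{equation}
Indeed, for $\psi$ continuous on $Z$, averaging along the flow over $[0,T]$ and changing variables gives
\[ \int\psi(\gamma z)J_\gamma(z)\,dm=\int\frac1T\int_{z(\gamma)0}^{z(\gamma)T}\psi(z+u)\,du\,dm=\int\psi\,dm+O(1/T). \]

\subsection{The suspension space}
For $z\in Z$, $g\in G$ and $t\in\R$, let
\[ F_z(g,t)=\sum_\gamma w_\gamma(g)\,z(\gamma)t. \]
By Proposition \ref{p:discretization}, this function is jointly continuous and harmonic in $g$. In $t$ it is an increasing homeomorphism of $\R$. For $k\in K$ and $\gamma\in\Gamma$,
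\begin{equation}\label{e:F}
F_z(kg\gamma,t)=F_z(g,z(\gamma)t),\qquad F_{z+u}(g,t)=F_z(g,t+u)-u.
\end{equation}

Let $X$ be the quotient of $G\times Z$ by the relation $[g\gamma,z]=[g,\gamma z]$, with the $G$-action $h[g,z]=[hg,z]$. The projection $X\to G/\Gamma$ is proper. We use $F_z(g,\cdot)$ to measure lengths along the flow in the fiber over $g\Gamma$. Precisely, for $x=[g,z]$ and $t=F_z(g,u)-F_z(g,0)$, we set
\begin{gather*}
x+t=[g,z+u],\qquad h_x(t)=F_z(hg,u)-F_z(hg,0),\\
c(h,x)=F_z(hg,0)-F_z(g,0).
\end{gather*}
By \eqref{e:F} these do not depend on the representative of $x$, they are continuous in all variables, and $x\mapsto x+t$ is a flow. Each $h_x$ is an increasing homeomorphism of $\R$ fixing $0$, and
\[ h(x+t)=hx+h_x(t),\qquad (h'h)_x=h'_{hx}\circ h_x,\qquad k_x=\mathrm{id}\quad(k\in K). \]
The function $h\mapsto h_x(t)$ is harmonic. By Harnack's inequality, \emph{$h_x$ is $C(h)$-Lipschitz for every $x$}.

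Finally, consider the probability measures $\nu^g=\sum_\gamma w_\gamma(g)\,\gamma^{-1}_*m$ on $Z$. They are equivalent to $m$ and satisfy $\nu^{kg\gamma}=\gamma^{-1}_*\nu^g$. Hence $\int_G\delta_g\otimes\nu^g\,dg$ descends to a $K$-invariant probability measure $\nu$ on $X$, which projects to Haar measure on $G/\Gamma$.

\begin{proposition}\label{p:X}\leavevmode
\begin{enumerate}
\item For each $h\in G$, the derivative $D(h,x)=h_x'(0)$ exists for $\nu$-almost every $x$, and $h^{-1}_*\nu=D(h,\cdot)\,\nu$.
\item The measure $\nu$ is $\theta$-stationary, and $\nu=\int_Kk_*\lambda\,dk$ for some $P$-invariant probability measure $\lambda$ on $X$.
\item No non-zero finite $G$-invariant measure is absolutely continuous with respect to $\nu$.
\item The norm of $c(h,\cdot)$ in $L^2(\nu)$ is bounded for $h$ in any compact set.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A series of increasing functions can be differentiated termwise almost everywhere. So by \eqref{e:RN}, the density of $\nu^g$ with respect to $m$ is $\partial_tF_z(g,0)$. The measure $h^{-1}_*\nu$ lifts to $\int\delta_g\otimes\nu^{hg}\,dg$, and $\partial_tF_z(hg,0)/\partial_tF_z(g,0)=h_x'(0)$.

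(2) Differentiating the second condition in \eqref{e:Z} gives $\sum\mu(\gamma)\gamma^{-1}_*m=m$. By Proposition \ref{p:discretization}(3), the map $g\mapsto\nu^g$ is harmonic, so $\nu$ is stationary. Now apply Furstenberg's theorem to the one-point compactification of $X$.

(3) Such a measure lifts to $dg\otimes qm$, where $q\in L^1(m)$ and $qm$ is $\Gamma$-invariant. By \eqref{e:RN} we have $(q\circ\gamma)J_\gamma=q$. So for almost every $z$, the Radon measure $q(z+t)\,dt$ on $\R$ is invariant by the action $z$. It vanishes by Lemma \ref{l:line}(1).

(4) We have $|z(\beta)0-z(\gamma)0|\le C_0|\beta\gamma^{-1}|\le C\,d(\beta,\gamma)$. Averaging with the weights $w_\beta(hg)w_\gamma(g)$ gives
\[ |c(h,[g,z])|\le C\bigl(\rho(hg)+d(h,e)+\rho(g)\bigr), \]
and $\rho\in L^2(G/\Gamma)$.
\end{proof}

\section{Global contraction}\label{s:contraction}

In this section and the next, $G$ is simple. For $a\in A^+$ let
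\[ r_a(x)=\sup\{t\ge0:\ (a^j)_x(t)\to0\text{ as }j\to\infty\}. \]
We will show that $r_a=\infty$ almost everywhere whenever $a\ne e$.

\subsection{Comparing $\lambda$ with $\nu$}
The open cell $N^-P/P$ has full measure in $G/P$. So Proposition \ref{p:X}(2) can be rewritten as
\begin{equation}\label{e:cell}
\nu=\int_{N^-}n_*\lambda\;\omega(n)\,dn,
\end{equation}
with $\omega$ continuous and positive. Let $U\subset N^-$ be compact. For $a\in A^+$ and $n\in U$, the elements $an^{-1}a^{-1}$ stay in a compact set. Writing $a=(an^{-1}a^{-1})\,a\,n$, we get a constant $C$, depending only on $U$, such that
\begin{equation}\label{e:compare}
a_x(t)\le C\,a_{nx}(Ct)\qquad(a\in A^+,\ n\in U,\ x\in X,\ t>0).
\end{equation}
For $h\in G$ and $\eps>0$, put
\[ D_\eps(h,x)=\sup_{0<t\le\eps}\frac{h_x(t)}{t}\le C(h). \]
Take for $U$ a compact neighborhood of $e$ in $N^-$. Integrating the bounds given by \eqref{e:compare} over $n\in U$ and using \eqref{e:cell}, we find $C$ such that, for all $a\in A^+$ and $\eps,R>0$,
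\begin{align}
\int D_\eps(a,x)^{1/2}\,d\lambda&\le C\int D_{C\eps}(a,x)^{1/2}\,d\nu,\label{e:transfer1}\\
\int\min\bigl(1,a_x(R)\bigr)\,d\lambda&\le C\int\min\bigl(1,a_x(CR)\bigr)\,d\nu.\label{e:transfer2}
\end{align}

\subsection{Local contraction}

\begin{proposition}\label{p:local}
If $a\in A^+$ and $a\ne e$, then $r_a>0$ $\lambda$-almost everywhere.
\end{proposition}

\begin{proof}
The formula $\pi(h)\psi=D(h^{-1},\cdot)^{1/2}\,\psi\circ h^{-1}$ defines a unitary representation of $G$ on $L^2(\nu)$. If $\psi$ is an invariant vector, the measure $|\psi|^2\nu$ is invariant, so $\psi=0$ by Proposition \ref{p:X}(3). The Howe--Moore theorem gives
\[ \int D(h,x)^{1/2}\,d\nu=\langle\pi(h^{-1})1,1\rangle\longrightarrow0\qquad\text{as }h\to\infty. \]
Let $\eta>0$. As $\eps\to0$, the functions $D_\eps(h,\cdot)$ decrease to $D(h,\cdot)$ $\nu$-almost everywhere. By \eqref{e:transfer1}, we can therefore choose first a large power $b$ of $a$, and then $\eps>0$, such that
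\[ \int D_\eps(b,x)^{1/2}\,d\lambda<\eta. \]

The measure $\lambda$ is $b$-invariant. Outside a set of measure at most $\eta$, the Birkhoff averages of $D_\eps(b,\cdot)^{1/2}$ thus converge to a limit smaller than $1$. At such a point $x$, the inequality of arithmetic and geometric means shows that the products
\[ \Pi_j=\prod_{i=0}^{j-1}D_\eps(b,b^ix),\qquad \Pi_0=1, \]
tend to $0$. Choose $t>0$ with $t\sup_j\Pi_j\le\eps$. By induction $(b^j)_x(t)\le t\,\Pi_j$ for all $j$, so $r_b(x)>0$. The Lipschitz bounds give $r_a=r_b$, and $\eta$ is arbitrary.
\end{proof}

\subsection{From local to global contraction}
As in \cite{DH}, the remaining steps rest on Ghys's theorem, on a martingale argument going back to \cite{DKNP}, and on the commutativity of $A$.

\begin{lemma}\label{l:rigid}
There are no $x\in X$ and $t>0$ such that $h_x(t)=t$ for all $h\in G$.
\end{lemma}

\begin{proof}
Otherwise, there are $z\in Z$ and $u>0$ with $F_z(h,u)-F_z(h,0)=t$ for all $h\in G$. Let $\Gamma$ act on $\R$ by $z$, and define $T\in\Homeo$ by $F_z(e,Tv)=F_z(e,v)+t$. Taking $h=\gamma\in\Gamma$ gives $T(\gamma0)=\gamma u$. So $T$ commutes with $\Gamma$ on the orbit of $0$, hence on the minimal set $\Lambda$. Then $T(\Lambda)$ is a minimal set too, and equals $\Lambda$.

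Thus $T$ induces a homeomorphism commuting with the minimal model. It is non-trivial, since the orbits of $T$ are unbounded. By Lemma \ref{l:line}(3) and Theorem \ref{t:ghys}, $G$ surjects onto $\PSL$. This is impossible for a simple group of higher rank.
\end{proof}

\begin{lemma}\label{l:shrink}
For every $R>0$, we have $\inf_{b\in A^+}\int\min(1,b_x(R))\,d\lambda=0$.
\end{lemma}

\begin{proof}
Let $x,g_1,g_2,\dots$ be independent random variables, with $x$ of law $\nu$ and each $g_n$ of density $\theta$. Put $x_n=g_n\cdots g_1x$ and $L_n=(g_n\cdots g_1)_x(R)$. Each $x_n$ has law $\nu$. The sequence $(L_n)$ is a positive martingale, so it converges almost surely to a finite limit $L$. The function
\[ V(y,t)=\sum_{j\ge1}2^{-j}\int_G\min\bigl(1,|h_y(t)-t|\bigr)\,\theta^{*j}(h)\,dh \]
is continuous on $X\times(0,\infty)$, and positive by Lemma \ref{l:rigid}. Moreover
\[ \mathbb E\,V(x_n,L_n)=\sum_{j\ge1}2^{-j}\,\mathbb E\min(1,|L_{n+j}-L_n|)\longrightarrow0. \]
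If $L$ were positive with positive probability, then $(x_n,L_n)$ would lie in a fixed compact subset of $X\times(0,\infty)$ with probability bounded below, contradicting this limit. So $L=0$, and $\mathbb E\min(1,L_n)\to0$.

It follows that the infimum of $\int\min(1,h_x(R))\,d\nu$ over $h\in G$ is zero, for every $R$. This integral is a $K$-bi-invariant function of $h$, so we may restrict the infimum to $A^+$. We conclude with \eqref{e:transfer2}.
\end{proof}

\begin{proposition}\label{p:global}
If $a\in A^+$ and $a\ne e$, then $r_a=\infty$ $\nu$-almost everywhere.
\end{proposition}

\begin{proof}
Let $b\in A^+$ and $R,\eps>0$. Since $a^j=b^{-1}a^jb$, we have
\[ (a^j)_x(R)\le C(b^{-1})\,(a^j)_{bx}\bigl(b_x(R)\bigr). \]
So $r_a(x)\ge R$ as soon as $b_x(R)<\eps<r_a(bx)$. As $b$ preserves $\lambda$,
\[ \lambda\{r_a<R\}\le\lambda\{x:b_x(R)\ge\eps\}+\lambda\{r_a\le\eps\}. \]
By Proposition \ref{p:local}, the last term is small if $\eps$ is. By Lemma \ref{l:shrink}, we can then choose $b$ to make the first term on the right small. Hence $r_a=\infty$ $\lambda$-almost everywhere. The set $\{r_a=\infty\}$ is $N^-$-invariant by \eqref{e:compare}, so it has full $\nu$-measure by \eqref{e:cell}.
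\end{proof}

\section{Propagating invariance}\label{maintheoremsimplecase}\label{s:invariance}

The next statement is our version of the fundamental lemma of \cite[Section 8]{DH}. Its proof is a Hopf argument.

\begin{proposition}\label{p:hopf}
Let $a\in A^+$, $a\ne e$. Then $\lambda$ is invariant by the centralizer $U_a$ of $a$ in $N^-$.
\end{proposition}

\begin{proof}
Let $f$ be a continuous function with compact support on $X$, and
\[ \bar f(x)=\limsup_{p\to\infty}\frac1p\sum_{j=0}^{p-1}f(a^jx). \]
We first show that $\bar f$ is constant $\nu$-almost everywhere. The function $f$ is uniformly continuous along the flow, and $a^j(x+t)=a^jx+(a^j)_x(t)$. By Proposition \ref{p:global}, for $\nu$-almost every $x$ we have $\bar f(x+t)=\bar f(x)$ for all $t>0$. Since $m$ is ergodic for the flow, for almost every $g$ the function $z\mapsto\bar f([g,z])$ is equal $m$-almost everywhere to a constant $\phi(g)$. Now $\phi$ is an $a$-invariant function on $G/\Gamma$, so it is almost everywhere equal to a constant $\phi_0$.

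We have $N^-=V_a\rtimes U_a$, where $V_a$ consists of the $v\in N^-$ such that $a^jva^{-j}\to e$. By \eqref{e:cell}, for almost every $(v,u)\in V_a\times U_a$,
\[ \phi_0=\int\bar f(vux)\,d\lambda(x)=\int\bar f\,d(u_*\lambda)=\int f\,d(u_*\lambda). \]
The second equality holds because $\bar f$ is $V_a$-invariant, by uniform continuity of $f$. The third is Birkhoff's theorem for the $a$-invariant measure $u_*\lambda$. The last integral is continuous in $u$, so it is constant on $U_a$. As $f$ is arbitrary, $u_*\lambda=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:core} when $G$ is simple]
Let $\alpha$ be a simple restricted root. Because the rank is at least two, there is $a\ne e$ in $A^+$ with $\alpha(\log a)=0$. Then $U_a$ contains $\exp\mathfrak g_{-\alpha}$, which therefore preserves $\lambda$. These sets, for all simple roots $\alpha$, generate $G$ together with $P$. So $\lambda$ is $G$-invariant and $\nu=\lambda$. This contradicts Proposition \ref{p:X}(3).
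\end{proof}

\section{The semi-simple case}\label{s:product}

Suppose now that $G=G_1\times G_2$, with both factors non-trivial but not necessarily simple. We write $g=g_1g_2$ and $K=K_1\times K_2$. By irreducibility, $\Gamma$ projects densely to each $G_i$. We carry out the constructions of Sections \ref{s:lie} and \ref{s:space} with a product density $\theta=\theta_1\otimes\theta_2$, where $\theta_i$ has the same properties on $G_i$ as $\theta$ on $G$. The associated operators commute, and $\Theta=\Theta_1\Theta_2$.

\subsection{Splitting the harmonic parametrization}

\begin{lemma}\label{l:split}
For $z\in\supp m$, $g_i\in G_i$ and $t\in\R$,
\[ F_z(g_1g_2,t)=F_z(g_1,t)+F_z(g_2,t)-F_z(e,t). \]
\end{lemma}

\begin{proof}
We use a classical fact (compare \cite{Garnett}): a continuous harmonic function $\psi\in L^2(\nu)$ is $G$-invariant on $\supp\nu$. Indeed, by stationarity,
\[ \iint\bigl(\psi(hx)-\psi(x)\bigr)^2\,\theta(h)\,dh\,d\nu(x)=2\|\psi\|^2-2\langle\Theta\psi,\psi\rangle=0. \]
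The measure $\nu$ is also $\theta_1$-stationary. To see this, note that its convolution by $\theta_1$ is the convolution of $\lambda$ by a left $K$-invariant probability measure on $G$, and any such convolution equals $\nu$ since $G=KP$. So in the same way, $\Theta_1\psi=\psi$ implies that $\psi$ is $G_1$-invariant on $\supp\nu$.

Consider the continuous function $\psi_0(x)=\int_{G_1}c(h,x)\,\theta_1(h)\,dh$, that is,
\[ \psi_0([g,z])=\Theta_1F_z(g,0)-F_z(g,0). \]
It is in $L^2(\nu)$ by Proposition \ref{p:X}(4), and it is harmonic because $\Theta$ commutes with $\Theta_1$. So it is $G$-invariant on $\supp\nu$.

Now let $\psi=c(g_2,\cdot)\in L^2(\nu)$. Since $g_2$ commutes with $G_1$, we have
\[ \Theta_1\psi-\psi=\psi_0\circ g_2-\psi_0=0\quad\text{on }\supp\nu. \]
Hence $\psi$ is $G_1$-invariant there. The point $x=[e,z+t]$ belongs to $\supp\nu$, and the equality $\psi(g_1x)=\psi(x)$ is the required formula.
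\end{proof}

Fix $z\in\supp m$, write $F=F_z$, and let $\Gamma$ act on $\R$ by $z$.

\begin{lemma}\label{l:summands}
There are continuous functions $F_1,F_2$ on $G\times\R$ such that $F=F_1+F_2$ and, for $i=1,2$:
\begin{enumerate}
\item $F_i(g,t)$ depends only on $(g_i,t)$, and $F_i(k,t)=F_i(e,t)$ for $k\in K_i$;
\item $0\le F_i(g,t)-F_i(g,s)\le C(g)\,\bigl(F_i(e,t)-F_i(e,s)\bigr)$ for $g\in G_i$ and $s\le t$;
\item $F_i(g\gamma,t)=F_i(g,\gamma t)$ for $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma^g$ be the non-atomic measure on $\R$ with distribution function $F(g,\cdot)$. By \eqref{e:F}, \eqref{e:harnack} and Lemma \ref{l:split},
\[ \sigma^{g\gamma}=\gamma^{-1}_*\sigma^g,\qquad \sigma^{hg}\le C(h)\,\sigma^g,\qquad \sigma^{g_1g_2}=\sigma^{g_1}+\sigma^{g_2}-\sigma^e. \]
Taking infima in the lattice of Radon measures, we define
\[ \sigma_1^g=\inf_{h\in G_2}\sigma^{hg},\qquad \sigma_2^g=\inf_{h\in G_1}\sigma^{hg}. \]
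These non-negative measures inherit the relations $\sigma_i^{g\gamma}=\gamma^{-1}_*\sigma_i^g$, and $\sigma_i^h\le C(h)\sigma_i^e$ for $h\in G_i$. The third relation above gives
\[ \sigma_1^g=\sigma^{g_1}+\sigma_1^e-\sigma^e,\qquad \sigma_2^g=\sigma^{g_2}+\sigma_2^e-\sigma^e,\qquad \inf_{g\in G}\sigma^g=\sigma_1^e+\sigma_2^e-\sigma^e. \]
The last measure is $\Gamma$-invariant, so it vanishes by Lemma \ref{l:line}(1). Hence $\sigma_1^g=\sigma^{g_1}-\sigma_2^e$ and $\sigma_2^g=\sigma^{g_2}-\sigma^e+\sigma_2^e$. Set
\[ F_1(g,t)=F(g_1,t)-\int_0^td\sigma_2^e,\qquad F_2(g,t)=F(g_2,t)-F(e,t)+\int_0^td\sigma_2^e. \]
Then $F=F_1+F_2$, and $F_i(g,\cdot)$ is a distribution function of $\sigma_i^g$. This gives (1) and (2).

For $\gamma\in\Gamma$, the difference $F_1(g\gamma,t)-F_1(g,\gamma t)$ depends neither on $t$ nor on $g_2$. It is the opposite of the same expression for $F_2$, so it does not depend on $g_1$ either. It is thus a constant $\tau(\gamma)$, and $\tau:\Gamma\to\R$ is a morphism. By Theorem \ref{t:margulis}, $\tau=0$, which is (3).
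\end{proof}

\subsection{The contradiction}
Fix $i\in\{1,2\}$ and $k\in K_i$, and choose $\gamma_n\in\Gamma$ whose projections to $G_i$ converge to $k$. By (1) and (3) in Lemma \ref{l:summands},
\[ F_i(e,\gamma_nt)=F_i(\gamma_n,t)\longrightarrow F_i(k,t)=F_i(e,t). \]
By (2), it follows that $F_i(g,\gamma_nt)\to F_i(g,t)$ for every $g\in G_i$. On the other hand, $F_i(g,\gamma_nt)=F_i(g\gamma_n,t)\to F_i(gk,t)$. So the closed subgroup
\[ H_i=\{h\in G_i:\ F_i(gh,t)=F_i(g,t)\text{ for all }g\in G_i,\ t\in\R\} \]
contains $K_i$. By (3) it is normalized by the dense projection of $\Gamma$, so it is normal in $G_i$. As $K_i$ meets every simple factor of $G_i$ non-trivially, $H_i=G_i$.

Thus neither $F_1$ nor $F_2$ depends on $g$. For all $\gamma\in\Gamma$ and $t\in\R$ we get $F(e,\gamma t)=F(\gamma,t)=F(e,t)$. Since $F(e,\cdot)$ is injective, the action $z$ is trivial, contrary to \eqref{e:Z}. This completes the proof of Theorem \ref{t:core}, and hence of Theorems \ref{t:main} and \ref{t:finite}. \qed

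\end{document}
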